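\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\m}{\mathcal{M}}
\newcommand{\col}{\mathcal{C}}
\newcommand{\flip}{\mathcal{F}}
\newcommand{\dir}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal Bounds for Sampling Elements with Fixed Rank\\ in Graded Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhakta, Cousins, Fahrbach, and Randall showed that a biased Markov chain on a
graded poset can sample elements of a fixed rank in time $O(c\tau^2)$, if it has
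mixing time $\tau$ at a suitable bias and there are at most $c^i$ elements of
rank $i$. We remove the growth condition and replace the mixing time by the
relaxation time. If the Metropolis chain on the Hasse diagram has relaxation
time at most $T$ for all biases, then any rank can be sampled to within
$\eps$ in expected $O(T^2\log(\eps^{-1}))$ steps, including the search for the
bias. The dependence on $T$ is optimal: there are posets of bounded degree on which
every algorithm that explores the Hasse diagram needs $\Omega(T^2)$ queries.

Our main application is to plane partitions, or lozenge tilings, between an
arbitrary floor and ceiling. We prove that the chain that adds and removes single
cubes mixes in $O(n^6\log^2(n))$ steps uniformly over all biases. Earlier bounds
required a bias equal to $1$ or bounded away from $1$, which excludes the
biases needed for most volumes. As a consequence, these plane partitions can be
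sampled uniformly at any fixed volume in expected polynomial time.
\end{abstract}

\section{Introduction}

Many sampling problems ask for an object of a given size from a family ordered by
inclusion, such as a matching with $k$ edges or a Young diagram with $k$ squares.
The family is a \emph{graded poset}, size is its rank function, and the objects
we want form one level of its \emph{Hasse diagram}. It is often hard to design a
Markov chain that stays on this level and easy to design one that walks on the
whole diagram. With a bias $\lambda$, such a walk converges to the
\emph{Boltzmann distribution}, which weights an element of rank $i$ by
$\lambda^i$ and is therefore uniform on each level. The question is how much more
it costs to land on one prescribed level.

Jerrum and Sinclair \cite{JS} answered this for matchings using log-concavity of
the rank sequence. Bhakta, Cousins, Fahrbach, and Randall \cite{BCFR} observed
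that rapid mixing can take the place of log-concavity. Suppose the number $a_i$
of elements of rank $i$ satisfies $1\le a_i\le c^i$. Their Balanced Bias theorem
provides a bias at which the target level has probability $\Omega(1/(c\tau))$,
where $\tau$ is the mixing time at that bias. Rejection sampling then takes time
$O(c\tau^2)$ given an exact Boltzmann sampler, and
$O(c\tau^2\log(c\tau/\eps))$ for error $\eps$ otherwise. This leaves open whether
$c$ is needed, and whether a better algorithm could make the cost nearly
linear in $\tau$.

Our main example is \emph{plane partitions}, which are stacks of unit cubes in the
corner of an $n\times n\times n$ box, ordered by inclusion and ranked by volume.
They are in bijection with lozenge tilings of a hexagon. We allow the stack to be
confined between any two fixed plane partitions, a \emph{floor} and a
\emph{ceiling}. This is the three-dimensional analogue of a skew Young diagram.

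\subsection{Sampling Elements from Graded Posets}

For particular posets, fixed ranks can be sampled much faster than the general
bound suggests. Arratia and DeSalvo \cite{AD} do so for integer partitions, and
Bodini, Fusy, and Pivoteau \cite{BFP} for plane partitions with no ceiling, in both
cases using product formulas. For independent sets and matchings in graphs of
bounded degree, Davies and Perkins \cite{DP} and Jain, Perkins, Sah, and Sawhney
\cite{JPSS} give reductions to Boltzmann sampling, the latter in nearly linear time
through local central limit theorems. These methods all use the structure of the
model. When only rapid mixing is assumed, the bound of \cite{BCFR} is the best we
know of.

Applying such a bound requires rapid mixing at whichever bias the target rank
calls for. For Young diagrams this is known for all biases \cite{GRS,LP,Wilson}.
For plane partitions it is known in two regimes. When $\lambda=1$, Luby, Randall,
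and Sinclair \cite{LRS} and Wilson \cite{Wilson} analyzed a chain that moves towers
of cubes. Caputo, Martinelli, Simenhaus, and Toninelli \cite{CMST} deduced a bound
of $n^{6+o(1)}$ steps for the single-cube chain, and Aggarwal and Toninelli
\cite{AT} recently obtained the sharp $n^{4+o(1)}$ for the full box. When $\lambda\neq1$ is fixed,
Greenberg, Randall, and Streib \cite{GRS} proved rapid mixing for large biases, and
Caputo, Martinelli, and Toninelli \cite{CMT} for all of them, with constants that depend on
$\lambda$ in an unspecified way.

A fixed $\lambda<1$ keeps the expected volume bounded as $n$ grows, and a fixed
$\lambda>1$ does the same for the empty space. Most volumes therefore need a bias
that tends to $1$, and the application to lozenge tilings outlined in \cite{BCFR}
needs a mixing bound that these results do not supply. In the full box one can
use the exact Boltzmann sampler of Borodin, Gorin, and Rains \cite{BGR} instead,
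but we know of no counterpart for a general floor and ceiling.

\subsection{Results}

We first strengthen the Balanced Bias theorem at a single bias
(Theorem~\ref{thm:single}). With no condition on the numbers $a_i$, the target
level has probability $\Omega(1/T)$, where $T=O(\tau)$ is the relaxation time.
Exact sampling then costs $O(\tau T)$, and approximate sampling costs
$O((\tau+T^2)\log(\eps^{-1}))$.

Our main theorem removes the mixing time altogether (Theorem~\ref{thm:main}). If
the Metropolis chain has relaxation time at most $T$ for all biases, then
$O(T^2\log(\eps^{-1}))$ steps suffice to find the bias and produce the sample.
Theorem~\ref{thm:lower} shows that $\Omega(T^2)$ queries are necessary, even when
the degree is bounded, $c=2$, and $\tau=O(T\log(T))$ for all biases. For constant
error, the worst-case cost of the problem is therefore $\Theta(T^2)$, and no general
reduction runs in time $\tau^{2-\delta}$ for a fixed $\delta>0$.

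For plane partitions between any floor and ceiling, we prove an explicit spectral
gap (Theorem~\ref{thm:gap}) and a mixing time of $O(n^6\log^2(n))$
(Theorem~\ref{thm:mix}) for every $\lambda>0$. To our knowledge these are the first
polynomial bounds that hold uniformly in the bias. They give an exact sampler for
any fixed volume that uses $O(n^8\log(n))$ updates in expectation
(Theorem~\ref{thm:volume}). For integer partitions, our approximate samplers
reduce the exponents of the exact samplers in \cite{BCFR} from $16$ to $6$ in skew
shapes and from $9/4$ to $2$ in the unrestricted case.

We do not claim that the exponents in these applications are optimal. In
particular, the mixing bounds of \cite{AT,CMT} are stronger than ours in the
cases they cover. Our method also says nothing about stacks of cubes in four or more
dimensions.

\subsection{Techniques}

The upper bound rests on the fact that rejection sampling does not need independent
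trials. We inspect one trajectory every $O(T\log(\eps^{-1}))$ steps and stop at the
first inspected state in the target set. A spectral argument shows that this
state is within $\eps$ of the conditional distribution, however rare the set is.
To reach stationarity and find the bias, we anneal from the minimum element along
a schedule of the kind used in approximate counting \cite{SVV}. The spectral gap
bounds the variance of the rank, so the schedule is short.

For the lower bound, we build a poset whose levels narrow from width $N^2$ to
width $N$ and then widen again. A third of the narrow level lies in a separate part of
the poset, attached by only two edges to the widest levels. The chain can leave this
part in time $O(N)$, but any algorithm needs time $\Omega(N^2)$ to find it.

For plane partitions we resample whole columns, as in \cite{CMST,LRS}. The unbiased
analysis works because the mean of a uniform variable is linear in the endpoints of
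its range. This fails for a truncated geometric variable $X$, but the mean
of $\lambda^X$ is linear in the exponentials of the endpoints. With this identity,
an exponential metric in the spirit of \cite{GRS,LP}, combined with Wilson's
cosine weights \cite{Wilson}, contracts for every $\lambda$.

\section{Bounding Rejection with the Spectral Gap}\label{sec:general}

Let $\Omega$ be a finite graded poset with at least two elements. Its rank function
$r$ maps onto $\{0,1,\dots,R\}$ and increases by one along each edge of the Hasse
diagram. Let $\Omega_k$ be the set of elements of rank $k$, and let $\Delta$ be an
upper bound on the degree of the diagram. The Boltzmann distribution with bias
$\lambda>0$ is $\pi_\lambda(\sigma)=\lambda^{r(\sigma)}/Z(\lambda)$, and we write
$\pi$ when the bias is clear. The \emph{Metropolis chain} $\m_\lambda$ moves from
$\sigma$ to each neighbor $\rho$ with probability
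\[
  P(\sigma,\rho)=\frac{\min(1,\lambda^{r(\rho)-r(\sigma)})}{2\Delta}
\]
and otherwise stays at $\sigma$.

We call a Markov chain \emph{admissible} if it is irreducible, is reversible with respect to $\pi$,
and has no negative eigenvalues. Every lazy irreducible reversible chain is
admissible. Its \emph{relaxation time} is the inverse of its spectral gap. If this
is at most $T$, then every function $f$ satisfies
\begin{equation}\label{eq:poincare}
  \Var_\pi(f)\le T\,\dir(f),\qquad\text{where}\quad
  \dir(f)=\frac12\sum_{\sigma,\rho}\pi(\sigma)P(\sigma,\rho)(f(\sigma)-f(\rho))^2,
\end{equation}
and the eigenvalues of $P^s$ on functions of mean zero lie in $[0,e^{-s/T}]$. Norms
and inner products are those of $L^2(\pi)$. Distances between distributions are
in total variation, and $\eps\in(0,1/2)$ throughout. We write $\tau(\eps)$ for the
mixing time and set $\tau=\tau(1/4)$. Recall that the relaxation time is $O(\tau)$
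and that $\tau(\eps)=O(\tau\log(\eps^{-1}))$ \cite{LPW}.

\subsection{Sampling at a Balanced Bias}

We say that $\lambda$ is \emph{balanced} for $k$ if $\pi_\lambda(r\le k)$ and
$\pi_\lambda(r\ge k)$ are both at least $1/20$. A balanced bias always exists. If
$0<k<R$, continuity gives a $\lambda$ with $\pi_\lambda(r\le k)=1/2$, and if $k=0$
or $k=R$ we can take $\lambda$ very small or very large.

Let $\chi_k(\sigma)\in\{-1,0,1\}$ be the sign of $r(\sigma)-k$. We will assume that
\begin{equation}\label{eq:cut}
  \dir(\chi_k)\le\kappa\,\pi(\Omega_k)
\end{equation}
for some $\kappa\ge1$. If each step changes the rank by at most one, then only
transitions into or out of $\Omega_k$ contribute to $\dir(\chi_k)$, and
\eqref{eq:cut} holds with $\kappa=1$.

\begin{lemma}\label{lem:mass}
If $\lambda$ is balanced for $k$ and an admissible chain with relaxation time at
most $T$ satisfies \eqref{eq:cut}, then $\pi(\Omega_k)\ge1/(500\kappa T)$.
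\end{lemma}

\begin{proof}
Let $a=\pi(r<k)$, $b=\pi(r>k)$, and $p=\pi(\Omega_k)$. Then
$\Var_\pi(\chi_k)=a+b-(a-b)^2\ge4ab$, so $4ab\le\kappa Tp$ by \eqref{eq:poincare}
and \eqref{eq:cut}. Since $a+b+p=1$ and $\kappa T\ge1$,
\[
  \frac1{400}~\le~(a+p)(b+p)~=~ab+p~\le~\frac54\,\kappa Tp. \qedhere
\]
\end{proof}

The next lemma lets us reuse a single trajectory. Its tail bound is the familiar
estimate for walks on expanders \cite{AKS}. The point of the second bound is that it
does not depend on $p$.

\begin{lemma}\label{lem:hit}
Let $K$ be a transition matrix, reversible with respect to $\pi$, whose eigenvalues
on functions of mean zero lie in $[0,\delta]$ with $\delta<1$. Run this chain from
$X_0\sim\pi$, and let $H=\min\{j\ge0:X_j\in A\}$ for a set $A$ with $\pi(A)=p>0$.
Then
\[
  \Pr[H\ge j]\le(1-(1-\delta)p)^j
\]
for all $j\geq 1$, and the law of $X_H$ is within $\delta/(1-\delta)$ of
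$\pi(\,\cdot\mid A)$.
\end{lemma}

\begin{proof}
Let $Q$ be the restriction of $K$ to the complement $\overline A$. For $f$
supported on $\overline A$, the Cauchy--Schwarz inequality gives
\[
  0~\le~\langle f,Kf\rangle~\le~\delta\|f\|^2+(1-\delta)(\E_\pi f)^2
  ~\le~(1-(1-\delta)p)\|f\|^2 .
\]
The tail bound follows because
$\Pr[H\ge j]=\langle\one_{\overline A},Q^{j-1}\one_{\overline A}\rangle$.

Now fix $B\subseteq A$ and let $f=\one_B-\pi(B\mid A)\one_A$, so that $\E_\pi f=0$
and $\|f\|\le\sqrt p$. Define $\varphi(x)=\E[f(X_H)\mid X_0=x]$. We must bound
\[
  e:=\E_\pi\varphi=\Pr[X_H\in B]-\pi(B\mid A).
\]
Let $u=\varphi-e$ and $g=(I-K)u=(I-K)\varphi$. The function $g$ has mean zero and
vanishes outside $A$, and $\varphi=f$ on $A$. Therefore
\[
  (1-\delta)\|u\|^2~\le~\langle g,u\rangle~=~\langle g,\varphi\rangle
  ~=~\langle g,f\rangle~\le~\|u\|\sqrt p,
\]
and $\|u\|\le\sqrt p/(1-\delta)$. We also have $\langle\one_A,g\rangle=\E_\pi g=0$
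and $\langle\one_A,u\rangle=-pe$. Hence
\[
  p|e|~=~|\langle\one_A,Ku\rangle|~\le~\sqrt p\,\delta\|u\|
  ~\le~\frac{p\delta}{1-\delta}. \qedhere
\]
\end{proof}

Given a lower bound $p_0$ on $\pi(A)$, we use the lemma as follows.

\vspace{0.10in}
\noindent\underline{\textbf{Rejection Along a Trajectory}}

\vspace{0.05in}
\noindent Repeat at most $J=\lceil2\ln(\eps^{-1})/p_0\rceil$ times, then report failure:
\begin{itemize}
  \item If the current state is in $A$, return it.
  \item Otherwise run the chain for $s=\lceil T\ln(2/\eps)\rceil$ steps.
\end{itemize}

\begin{lemma}\label{lem:reject}
Suppose the chain is admissible with relaxation time at most $T$, the initial state
is within $\eps$ of $\pi$, and $\pi(A)\ge p_0$. Then the output is within $3\eps$ of
$\pi(\,\cdot\mid A)$, and the expected number of steps is
$O(T\log(\eps^{-1})/p_0)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hit} with $K=P^s$ and $\delta=\eps/2$. From a stationary start,
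$X_H$ is within $\eps$ of $\pi(\,\cdot\mid A)$, failure has probability at most
$(1-p_0/2)^J\le\eps$, and $\E[H]\le2/p_0$. The actual start can be coupled to equal a
stationary one except with probability $\eps$. This adds $\eps$ to the error and
$\eps J=O(1/p_0)$ to the expected number of rounds.
\end{proof}

\begin{theorem}\label{thm:single}
Let $\lambda$ be balanced for $k$. Consider an admissible chain for $\pi_\lambda$
that changes the rank by at most one per step, with relaxation time $T$ and mixing
time $\tau$. Then $\pi_\lambda(\Omega_k)\ge1/(500T)$, and we can sample from
$\Omega_k$ to within $\eps$ of uniform in expected
$O(\tau(\eps)+T^2\log(\eps^{-1}))$ steps. If exact samples from $\pi_\lambda$ are
available in expected time $O(\tau)$, we can sample exactly from $\Omega_k$ in
expected time $O(\tau T)$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:mass}, and the last follows from it by ordinary
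rejection sampling. For the second, run the chain for
$\tau(\eps/3)=O(\tau(\eps)+\tau)=O(\tau(\eps))$ steps when $\eps\le1/4$, and apply
Lemma~\ref{lem:reject} with accuracy $\eps/3$. When $\eps>1/4$, run it for
$\tau(\eps)$ steps and then $O(T)$ more. Indeed, at time $\tau(\eps)$ any two rows of
the transition matrix are within $2\eps<1$ of each other, so for $\eps$ bounded away
from $1/2$ a constant number of repetitions of this burn-in reaches accuracy
$\eps/3$. In general one may replace $\tau(\eps)$ by $\tau(\min(\eps,1/4))$, which is
how we read the bound.
\end{proof}

\subsection{Finding the Bias}

Suppose now that $\Omega$ has a minimum $\hat0$ and a maximum $\hat1$. Suppose also
that for every $\lambda$ we have an admissible chain with relaxation time at most
$T$, and that $\Var_{\pi_\lambda}(r)\le V$ for some $V\ge1$. Let
\[
  G=\lceil2\sqrt V\ln(4\Delta)\rceil
  \qquad\text{and}\qquad
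  \beta_j=-\ln(4\Delta)+j/\sqrt V\quad(0\le j\le G),
\]
and let $\pi_j$ be the Boltzmann distribution with bias $e^{\beta_j}$. An
\emph{annealing run with accuracy $\eta$} starts at $\hat0$. In stage
$j=0,1,\dots,G$, it takes $\lceil T\ln((G+1)/\eta)\rceil$ steps of the chain for
$\pi_j$.

\begin{lemma}\label{lem:anneal}
We have $\pi_0(\hat0)\ge3/4$ and $\pi_G(\hat1)\ge3/4$. If $|i-j|=1$, then
$\sum_\sigma\pi_i(\sigma)^2/\pi_j(\sigma)\le e$. The state of an annealing run
after stage $j$ is within $\eta$ of $\pi_j$.
\end{lemma}

\begin{proof}
Every element of rank $i$ ends an upward path of length $i$ from $\hat0$, so
$|\Omega_i|\le\Delta^i$ and $Z(1/(4\Delta))\le4/3$. The claim for $\hat1$ is
symmetric. The function $L(\beta)=\ln Z(e^\beta)$ has second derivative
$\Var(r)\le V$, so
\[
  \sum_\sigma\frac{\pi_i(\sigma)^2}{\pi_j(\sigma)}
  =\exp\left(L(\beta_i+V^{-1/2})+L(\beta_i-V^{-1/2})-2L(\beta_i)\right)\le e.
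\]
Thus $\pi_{j-1}/\pi_j-1$ has norm at most $\sqrt{e-1}$ in $L^2(\pi_j)$, and $s$
steps bring $\pi_{j-1}$ to within $e^{-s/T}$ of $\pi_j$. The same holds in stage $0$
for the point mass at $\hat0$. The errors of the stages add up to at most $\eta$.
\end{proof}

\vspace{0.05in}
\noindent\underline{\textbf{Algorithm for Sampling Elements of Rank $k$}}
\begin{enumerate}
  \item Make $\lceil128\ln(2(G+1)/\eps)\rceil$ independent annealing runs with
  accuracy $1/16$. Let $F_j$ be the fraction of them with rank at most $k$ after
  stage $j$.
  \item Let $j^*$ be the largest $j$ with $F_j\ge1/2$, or $0$ if there is none.
  \item Make a new annealing run with accuracy $\eps$, stopping after stage $j^*$.
  \item From there, perform rejection along a trajectory at bias $e^{\beta_{j^*}}$,
  with $A=\Omega_k$ and $p_0=1/(500\kappa T)$.
\end{enumerate}

\begin{proposition}\label{prop:general}
If the chains satisfy \eqref{eq:cut} for all $\lambda$, then the output is within
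$4\eps$ of uniform on $\Omega_k$, and the expected number of steps is
\[
  O\left(\kappa T^2\log(\eps^{-1})+TG\log(G)\log(G/\eps)\right).
\]
The first two steps find a balanced bias with probability at least $1-\eps$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:anneal} and Hoeffding's inequality, with probability at least
$1-\eps$ we have $|F_j-\pi_j(r\le k)|\le1/8$ for all $j$. Assume this happens. Then
$F_0\ge5/8$, so $F_{j^*}\ge1/2$ and $\pi_{j^*}(r\le k)\ge3/8$. If $j^*=G$, then
$\pi_{j^*}(r\ge k)\ge3/4$. Otherwise $\pi_{j^*+1}(r\ge k)\ge3/8$, and the
Cauchy--Schwarz inequality with Lemma~\ref{lem:anneal} gives
\[
  \pi_{j^*}(r\ge k)~\ge~\frac{(3/8)^2}{e}~>~\frac1{20}.
\]
The bias is therefore balanced, and Lemmas~\ref{lem:mass} and~\ref{lem:reject} apply
to the last step. The exceptional event adds $\eps$ to the error and at most
$\eps Js=O(\kappa T^2\log(\eps^{-1}))$ to the expected cost. The annealing runs
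take $O(TG\log(G)\log(G/\eps))$ steps in total.
\end{proof}

For the Metropolis chain, the bound on the relaxation time implies all the other
assumptions.

\begin{theorem}[Optimal Balanced Bias]\label{thm:main}
Let $\Omega$ be a finite graded poset on which $\m_\lambda$ has relaxation time at
most $T$ for every $\lambda>0$. Then $\Omega$ has a minimum element. Given this
element and $T$, for any rank $k$ we can sample from $\Omega_k$ to within $\eps$ of
uniform in expected $O(T^2\log(\eps^{-1}))$ steps. The implied constant is absolute.
\end{theorem}

\begin{proof}
Suppose $\sigma$ and $\rho$ are distinct minimal elements with
$r(\sigma)\ge r(\rho)$, and let $\lambda\le1$. Then $\pi(\sigma)\le1/2$ and
$\dir(\one_\sigma)\le\lambda\pi(\sigma)/2$, so \eqref{eq:poincare} gives
$T\ge1/\lambda$. This fails for small $\lambda$. Hence $\Omega$ has a minimum, and
by symmetry a maximum.

Next let $\sigma$ have rank $1$. It has exactly one lower neighbor, so
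$\dir(\one_\sigma)\le\pi(\sigma)(1+\Delta\lambda)/(2\Delta)$. Letting $\lambda\to0$
in \eqref{eq:poincare} shows that $2\Delta\le T$. Finally $\dir(r)\le1$, so we may
take $V=T$.

We now apply Proposition~\ref{prop:general} with accuracy $\eps/4$, $\kappa=1$, and
$G=O(\sqrt T\log(T))$. Its second term is $O(T^{3/2}\log^3(T)\log(\eps^{-1}))$, which
is dominated by the first.
\end{proof}

\section{Hiding Elements of a Fixed Rank}\label{sec:lower}

We show that Theorem~\ref{thm:main} has the best possible dependence on $T$. An
\emph{exploring algorithm} starts out knowing the minimum element. It may
\emph{query} any element it has seen, which reveals the neighbors of that element
and their ranks, and it must output an element it has seen. Its computation is
otherwise unrestricted. A step of $\m_\lambda$ takes one query, so this model includes
our algorithm and the rejection sampler of \cite{BCFR}.

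\begin{theorem}\label{thm:lower}
There are constants $C$ and $\Delta$ with the following property. For every $N=2^m$
with $m\ge2$, there is a family of graded posets of degree at most $\Delta$, with
$1\le|\Omega_i|\le2^i$ for all ranks $i$, such that:
\begin{enumerate}
  \item On each poset and for every $\lambda>0$, the chain $\m_\lambda$ has
  relaxation time at most $CN$ and mixing time at most $CN\log(N)$.
  \item Any exploring algorithm that samples from $\Omega_{3m}$ to within $1/6$ of
  uniform on every poset in the family makes at least $N^2/288$ queries in
  expectation on one of them.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

The poset consists of \emph{blocks} $A_i$ for $0\le i\le6m$ and $B_i$ for
$2m<i<4m$, where the subscript is the rank. Their sizes are
\[
  |A_i|=|A_{6m-i}|=
  \begin{cases}2^i&\text{if }0\le i\le2m,\\ 2^{4m-i}&\text{if }2m\le i\le3m,\end{cases}
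  \qquad\text{and}\qquad |B_i|=2^{m-1-|i-3m|}.
\]
Thus $|A_{2m}|=|A_{4m}|=N^2$, $|A_{3m}|=N$, and $|B_{3m}|=N/2$, while $B_{2m+1}$ and
$B_{4m-1}$ are single elements.

We link consecutive $A$-blocks, and consecutive $B$-blocks, by expanders. There are
constants $d$ and $C_0$ such that every set $X$ whose size is a power of two carries
a graph of degree at most $d$ with
\[
  \sum_{x\in X}(f(x)-f_X)^2\le C_0\sum_{\{x,y\}\text{ an edge}}(f(x)-f(y))^2
\]
for all $f$, where $f_X$ is the average of $f$ over $X$ (see \cite{HLW}). Of two
consecutive blocks, let $X$ be the smaller, and identify the larger block $Y$ with
$X\times\{0,1\}$. Join $x$ to $(y,0)$ and $(y,1)$ whenever $y$ equals $x$ or is
adjacent to $x$ in the graph on $X$.

Finally, choose two \emph{doors} $u\in A_{2m}$ and $u'\in A_{4m}$. Join $u$ to
$B_{2m+1}$ and $u'$ to $B_{4m-1}$. The result is the Hasse diagram of a graded poset
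with a minimum and a maximum, degree at most $\Delta=4d+5$, and
$|\Omega_i|\le2^i$. The family consists of all choices of the doors.

Let $D(X,Y)$ be the sum of $(f(x)-f(y))^2$ over the edges between two linked blocks,
in either order. With $X$ the smaller block, each edge $\{x,y\}$ of its expander
corresponds to the path $x,(y,0),y$, and each element of $Y$ is joined to its own
copy in $X$. It follows that $\sum_{z\in X\cup Y}(f(z)-f_X)^2=O(D(X,Y))$, and hence
\begin{equation}\label{eq:link}
  \sum_{x\in X}(f(x)-f_X)^2+\sum_{y\in Y}(f(y)-f_Y)^2+|Y|(f_X-f_Y)^2=O(D(X,Y)).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of the first claim]
The family is symmetric under reversing the order, so assume $\lambda\le1$. Arrange
the blocks in a tree rooted at $A_0$. The parent $X'$ of a block $X$ is the
preceding block with the same letter, except that the parent of $B_{2m+1}=\{b\}$ is
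$A_{2m}$. For a block $X$ of rank $i$, let $W_X=\lambda^i|X|$. If $X$ is not the root,
let $E_X=\lambda^iD(X',X)$, except that
\[
  E_{B_{2m+1}}=\lambda^{2m+1}\left((f(b)-f(u))^2+D(A_{2m-1},A_{2m})\right).
\]
By \eqref{eq:link}, which also bounds $(f(u)-f_{A_{2m}})^2$, we have
\begin{equation}\label{eq:block}
  \lambda^i\sum_{x\in X}(f(x)-f_X)^2=O(E_X)
  \qquad\text{and}\qquad W_X(f_X-f_{X'})^2=O(E_X).
\end{equation}
An edge $\{x,y\}$ between ranks $i-1$ and $i$ has
$Z\pi(x)P(x,y)=\lambda^i/(2\Delta)$. It is counted at most twice in $\sum_XE_X$, with
weight at most $\lambda^i$ each time. So $\sum_XE_X\le4\Delta Z\,\dir(f)$.

Let $X_*=A_0$ if $\lambda\le1/2$, and $X_*=A_{2m}$ otherwise. Let $\gamma(X)$ be the
set of blocks $Y$ such that the tree edge $Y'Y$ lies on the path from $X_*$ to $X$.
We bound $\Var_\pi(f)$ by $\E_\pi(f-f_{X_*})^2$, and apply the Cauchy--Schwarz
inequality to $f_X-f_{X_*}$ along this path. With \eqref{eq:block}, this gives
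\[
  \Var_\pi(f)=O\big((1+S)\,\dir(f)\big),\qquad\text{where}\quad
  S=\sum_X\sum_{Y\in\gamma(X)}\frac{W_X}{W_Y}.
\]
It remains to show that $S=O(N)$. There are $O(m^2)=O(N)$ terms, so we may ignore
those that are at most $1$.

First suppose $Y=A_l$ with $l\le2m$. If $\lambda\le1/2$, then $X$ is $Y$ or a
descendant of $Y$, and $W_X\le W_Y$ because sizes at most double from parent to
child. If $\lambda>1/2$, then $X=A_i$ with $i<l$, and $W_X=(2\lambda)^i\le W_Y$.

For every other $Y$, the block $X$ is $Y$ or a descendant of $Y$, so
$W_X/W_Y\le|X|/|Y|$. This is at most $1$ if $Y=A_l$ with $l\ge4m$ or $Y=B_l$ with
$l\ge3m$. The remaining terms sum to at most
\[
  \sum_i|A_i|\sum_{2m<l<4m}\frac1{|A_l|}+\sum_i|B_i|\sum_{2m<l<3m}\frac1{|B_l|}
  ~\le~6N^2\cdot\frac3N+\frac{3N}2\cdot2.
\]
So the relaxation time $T$ is $O(N)$.

If $\lambda\ge1/(4\Delta)$, every element has probability at least $N^{-O(1)}$, and
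the bound $\tau=O(T\log(4/\pi_{\min}))$ \cite{LPW} gives $\tau=O(N\log(N))$. If
$\lambda<1/(4\Delta)$, then away from $\hat0$ the rank decreases with probability at
least $1/(2\Delta)$ and increases with probability at most $1/(8\Delta)$. The chain
therefore reaches $\hat0$ in expected $O(m)$ steps. Since $\pi(\hat0)\ge3/4$, it mixes
from there in $O(T)$ more steps.
\end{proof}

\begin{proof}[Proof of the second claim]
Choose the doors independently and uniformly. The block $B_{3m}$ is a third of
$\Omega_{3m}$, so the algorithm outputs one of its elements with probability at least
$1/6$. To do so it must query a door. Until then, the answers it receives do not
depend on the doors, so its first $q$ queries include a door with probability at
most $2q/N^2$. Taking $q=\lfloor N^2/24\rfloor$, it makes more than $q$ queries with
probability at least $1/12$. The expected number of queries is thus at least
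$N^2/288$.
\end{proof}

\section{Sampling Plane Partitions}\label{sec:plane}

Let $n\ge2$. A plane partition in the $n\times n\times n$ box is a function
$h:[n]^2\to\{0,1,\dots,n\}$ that is nonincreasing in each coordinate. We call
$v\in[n]^2$ a \emph{column} and regard $h(v)$ as the number of cubes stacked on it.
Fix two distinct plane partitions $h^-\le h^+$, and let
\[
  \Omega=\{h:h^-\le h\le h^+\},\qquad r(h)=\sum_v(h(v)-h^-(v)).
\]
If $h\le h'$, we can pass from $h$ to $h'$ inside $\Omega$ by repeatedly adding a
minimal missing cube. So $\Omega$ is graded, and we may take $\Delta=2n^2$. In this
section the Boltzmann distribution is always written $\pi_\lambda$, and we set
\[
  \omega=\frac{\pi}{2n},\qquad \theta=\frac{2\sqrt\lambda}{1+\lambda}\cos(\omega).
\]
Note that $1-\theta\ge1-\cos(\omega)\ge1/n^2$ for all $\lambda$.

\subsection{The Biased Markov Chains}

Given the other columns, the height at $v=(i,j)$ ranges over the interval
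$\{a_v,\dots,b_v\}$, where
\[
  a_v=\max\big(h^-(v),\,h(i+1,j),\,h(i,j+1)\big),\qquad
  b_v=\min\big(h^+(v),\,h(i-1,j),\,h(i,j-1)\big),
\]
and terms outside $[n]^2$ are omitted.

\vspace{0.10in}
\noindent\underline{\textbf{Biased Column Chain $\col_\lambda$}}

\vspace{0.05in}
\noindent From any $h\in\Omega$, repeat:
\begin{itemize}
  \item Choose a column $v$ uniformly at random.
  \item Replace $h(v)$ by $t\in\{a_v,\dots,b_v\}$ with probability proportional to
  $\lambda^t$.
\end{itemize}

Let $\Pi_v$ and $\Var_v$ denote expectation and variance under $\pi_\lambda$
conditioned on the columns other than $v$. The transition matrix of $\col_\lambda$ is
the average of the projections $\Pi_v$, so the chain is admissible, and
$\dir(f)=n^{-2}\sum_v\E[\Var_v(f)]$. The endpoints $a_v$ and $b_v$ are nondecreasing
in $h$, and the new height is stochastically nondecreasing in both. Drawing it by the
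inverse distribution function therefore couples all copies of the chain monotonically.

We also use the continuous-time \emph{flip process} $\flip_\lambda$, which makes each
legal addition of a cube at rate $\lambda/(1+\lambda)$ and each legal removal at
rate $1/(1+\lambda)$. This is $\m_\lambda$ with steps taken at rate
\[
  \alpha=\frac{2\Delta\max(1,\lambda)}{1+\lambda}\le2\Delta.
\]

\subsection{Mixing for Every Bias}

Let $\psi(t)=\lambda+\lambda^2+\dots+\lambda^t$, with $\psi(0)=0$. The following
identity is the key to the analysis.

\begin{lemma}\label{lem:identity}
If $X$ takes each value $t\in\{a,\dots,b\}$ with probability proportional to
$\lambda^t$, then
\[
  \E[\psi(X)]=\frac{\psi(a)+\lambda\psi(b)}{1+\lambda}.
\]
\end{lemma}

\begin{proof}
For $\lambda=1$ both sides equal $(a+b)/2$. Otherwise $\psi(t)$ is an affine function
of $\lambda^t$, and
\[
  \E[\lambda^X]=\frac{\lambda^{2a}-\lambda^{2b+2}}{1-\lambda^2}\cdot
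  \frac{1-\lambda}{\lambda^a-\lambda^{b+1}}
  =\frac{\lambda^a+\lambda\cdot\lambda^b}{1+\lambda}. \qedhere
\]
\end{proof}

For $v=(i,j)$, define
\[
  \Phi_v(h)=\lambda^{-(i+j)/2}\cos(\omega(i-j))\,\psi(h(v)),
\]
and let $\Phi=\sum_v\Phi_v$. Since $|i-j|<n$, the function $\Phi$ is strictly
increasing on $\Omega$. Call a column even or odd according to the parity of $i+j$.

\begin{lemma}\label{lem:contract}
Let $S$ be the set of even columns or the set of odd columns. For all $h\le h'$ in
$\Omega$,
\[
  \sum_{u\in S}\big(\Pi_u\Phi_u(h')-\Pi_u\Phi_u(h)\big)
  ~\le~\theta\sum_{v\notin S}\big(\Phi_v(h')-\Phi_v(h)\big).
\]
\end{lemma}

\begin{proof}
Both sides telescope along an upward path from $h$ to $h'$. We may therefore assume
that $h$ and $h'$ differ only at $v=(i,j)$, with $h(v)=t-1$ and $h'(v)=t$. The
function $\Pi_u\Phi_u$ depends only on the columns adjacent to $u$, so both sides
vanish if $v\in S$. Assume $v\notin S$, and let $d=i-j$ and
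$w=\lambda^{t-(i+j)/2}$. The right side is then $\theta w\cos(\omega d)$.

Consider the neighbors $u_1=(i+1,j)$ and $u_2=(i,j-1)$ of $v$, both on the diagonal
$d+1$. The new cube can affect $u_1$ only by raising $b_{u_1}$ from $t-1$ to $t$. By
Lemma~\ref{lem:identity}, this increases $\Pi_{u_1}\Phi_{u_1}$ by
\[
  \lambda^{-(i+j+1)/2}\cos(\omega(d+1))\,\frac{\lambda^{t+1}}{1+\lambda}
  ~=~\frac{\sqrt\lambda}{1+\lambda}\,w\cos(\omega(d+1)).
\]
It can affect $u_2$ only by raising $a_{u_2}$ from $t-1$ to $t$. This increases
$\Pi_{u_2}\Phi_{u_2}$ by
\[
  \lambda^{-(i+j-1)/2}\cos(\omega(d+1))\,\frac{\lambda^{t}}{1+\lambda},
\]
which is the same amount.

At most one of these changes occurs. If $u_1$ and $u_2$ both lie in $[n]^2$, then so
does $z=(i+1,j-1)$. The first change requires $h(z)\ge t$, while the second requires
$h(z)\le t-1$. The same argument applies to the two neighbors on the diagonal $d-1$.
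Since $\cos(\omega(d\pm1))\ge0$, the left side is at most
\[
  \frac{\sqrt\lambda}{1+\lambda}\,w\big(\cos(\omega(d+1))+\cos(\omega(d-1))\big)
  ~=~\theta w\cos(\omega d). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gap}
For every floor, ceiling, and $\lambda>0$, the spectral gap of $\col_\lambda$ is at
least $(1-\theta)/n^2$, and that of $\flip_\lambda$ is at least $(1-\theta)^2$. In
particular, $\col_\lambda$ and $\m_\lambda$ have relaxation times at most $n^4$ and
$4n^6$, respectively.
\end{theorem}

\begin{proof}
The transition matrix $P$ of $\col_\lambda$ satisfies
$P\Phi=(1-n^{-2})\Phi+n^{-2}\sum_v\Pi_v\Phi_v$. Adding the two cases of
Lemma~\ref{lem:contract}, for $h\le h'$ we get
\[
  P\Phi(h')-P\Phi(h)\le\left(1-\frac{1-\theta}{n^2}\right)(\Phi(h')-\Phi(h)).
\]
Under the monotone coupling, the probability that the copies started at $h^-$ and
$h^+$ differ after $s$ steps is therefore at most a constant, independent of $s$, times
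$(1-(1-\theta)/n^2)^s$. All other copies lie between these two, so the gap is at least
$(1-\theta)/n^2$ (see \cite[Proposition 3]{Wilson}). Equivalently,
\begin{equation}\label{eq:factor}
  (1-\theta)\Var_{\pi_\lambda}(f)\le\sum_v\E[\Var_v(f)].
\end{equation}

With the other columns frozen, $\flip_\lambda$ acts on column $v$ as a biased walk on
a path with $\ell\le n+1$ vertices. For $\ell\ge2$ its spectral gap is
$1-2\sqrt\lambda\cos(\pi/\ell)/(1+\lambda)\ge1-\theta$. Hence
$(1-\theta)\sum_v\E[\Var_v(f)]$ is at most the Dirichlet form of $\flip_\lambda$, and
\eqref{eq:factor} gives the second gap. The relaxation times follow from
$1-\theta\ge1/n^2$ and $\alpha\le4n^2$.
\end{proof}

For fixed $\lambda\ne1$ we have $1-\theta\ge(1-\sqrt\lambda)^2/(1+\lambda)$, so this
recovers the uniform spectral gap of \cite{CMT} with an explicit constant.

A \emph{half-sweep} resamples all columns of one parity, which are conditionally
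independent given the others. We alternate between the two parities.

\begin{lemma}\label{lem:sweep}
Under the monotone coupling, the copies started at $h^-$ and $h^+$ differ after
$q>12n^2$ half-sweeps with probability at most $2en^4e^{-(q-1)/n^2}$.
\end{lemma}

\begin{proof}
Let $D=\Phi(h^+)-\Phi(h^-)$. By Lemma~\ref{lem:contract}, a half-sweep makes the
expected difference of $\Phi$ on the updated columns at most $\theta$ times that on
the other columns. After $q$ half-sweeps, the expected difference of $\Phi$ is thus at
most $2\theta^{q-1}D$.

Let $x=|\ln\lambda|/2$. The cube at height $t$ in column $(i,j)$ contributes
$\lambda^{t-(i+j)/2}\cos(\omega(i-j))$ to $\Phi$, which lies between $e^{-2nx}/n$ and
$e^{2nx}$. By Markov's inequality, the copies differ with probability at most
$2n^4e^{4nx}\theta^{q-1}$. Now $\theta=\cos(\omega)/\cosh(x)$, where
$\cos(\omega)\le e^{-1/n^2}$ and $\ln\cosh(x)\ge\min(x,x^2)/3$. The claim follows
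because $4nx-4n^2\min(x,x^2)\le1$ for all $x\ge0$.
\end{proof}

We defer the proof of the next theorem to Section~\ref{sec:censor}.

\begin{theorem}\label{thm:mix}
For every floor, ceiling, and $\lambda>0$, the chain $\m_\lambda$ has mixing time
$O(n^6\log^2(n))$. The implied constant is absolute.
\end{theorem}

\subsection{Sampling with Fixed Volume}

Theorems~\ref{thm:main} and~\ref{thm:gap} already give a polynomial-time sampler for
each volume. The column chain gives a faster one. It can change the rank by more than
one in a step, so we must check \eqref{eq:cut} directly.

\begin{lemma}\label{lem:kappa}
The chain $\col_\lambda$ satisfies \eqref{eq:cut} with $\kappa=12$.
\end{lemma}

\begin{proof}
Fix the columns other than $v$, and let $\ell_v=b_v-a_v+1$. If no height at $v$ gives
rank $k$, then $\Var_v(\chi_k)=0$. Otherwise exactly one height $t$ does, and we let
$p_t$ be its conditional probability. The conditional probabilities are monotone in
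the height, so on one side of $t$ each is at most $p_t$. Comparing $\chi_k$ with its
value $\pm1$ on the other side gives
$\Var_v(\chi_k)\le p_t+4(\ell_v-1)p_t\le4\ell_vp_t$. Therefore
\[
  \dir(\chi_k)\le\frac4{n^2}\,\E\Big[\one_{\Omega_k}\sum_v\ell_v\Big].
\]
Setting $h(0,j)=n$ and $h(n+1,j)=0$, we have
$\ell_{(i,j)}\le1+h(i-1,j)-h(i+1,j)$. The sum over $i$ telescopes to at most $3n$, so
$\sum_v\ell_v\le3n^2$.
\end{proof}

\begin{theorem}\label{thm:volume}
For every floor, ceiling, and rank $k$, we can sample from $\Omega_k$ to within
$\eps$ of uniform using an expected $O(n^8\log(\eps^{-1}))$ column updates, and
exactly uniformly using an expected $O(n^8\log(n))$ column updates.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:general} with $T=n^4$, $\kappa=12$, and $V=n^6$. Then
$G=O(n^3\log(n))$, and the first claim follows.

By Lemma~\ref{lem:sweep}, monotone coupling from the past \cite{PW} produces an exact
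sample from $\pi_\lambda$ using an expected $O(n^4\log(n))$ column updates, for any
$\lambda$. Choose a bias by the first two steps of our algorithm with $\eps=1/4$. Draw
up to $6000n^4$ exact samples at this bias and return the first of rank $k$, starting
over if there is none. By Lemma~\ref{lem:mass}, each attempt succeeds with
probability at least $(3/4)(1-1/e)$. Whichever bias is chosen, a returned sample is
uniform on $\Omega_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:censor}

We follow the censoring argument used for $\lambda=1$ in \cite{CMST}. The process
$\flip_\lambda$ resamples the presence of each cube at rate $1$ from its conditional
distribution, and this distribution is monotone in the other cubes. For such systems,
Peres and Winkler \cite{PeW} proved that omitting any fixed subset of a sequence of
updates, started from the top state, makes the final state stochastically larger.
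Symmetrically, from the bottom state it makes the final state stochastically smaller.

Let $\eta=1/(16n^3)$. By Lemma~\ref{lem:sweep}, after $q=O(n^2\log(n))$ half-sweeps the
top and bottom copies differ with probability at most $\eta$. Divide time into $q$
periods of length $L$, and censor $\flip_\lambda$ so that in each period only the
columns of one parity are updated, with the parities alternating.

Within a period, the active columns are independent biased walks on paths with at
most $n+1$ vertices. Under the monotone coupling, all copies of such a walk have met
once an extreme copy has crossed the path in the direction of the bias. This takes
expected time at most $n(n+1)$, since the rate in that direction is at least $1/2$ and
at least the opposite rate. We can therefore choose $L=O(n^2\log(n))$ so that, from
any state, a period is within $\eta/(2q)$ of a half-sweep.

At time $qL$, the expected ranks of the censored processes started at $h^+$ and $h^-$
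then differ by at most $2\eta n^3=1/8$. By the censoring inequality, the same is true
without censoring.

Finally, couple all copies of $\m_\lambda$ by proposing the same column and direction
and using the same acceptance coin. This coupling is monotone, and running it at rate
$\alpha$ couples the copies of $\flip_\lambda$. Distinct comparable states differ in
rank by at least one, so all copies have met by time $qL$ with probability at least
$7/8$. By Markov's inequality, at most $8\alpha qL$ steps have been taken by then with
probability at least $7/8$. Hence $\tau\le\lceil8\alpha qL\rceil=O(n^6\log^2(n))$.
\qed

\section{Sampling Integer Partitions}

We close by revisiting the two main applications of \cite{BCFR}. Dynamic programming
also solves both problems in polynomial time, and the method of \cite{AD} is much
faster for the second, so the improvements below concern the Markov chain approach.
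For skew shapes, the bound in \cite{BCFR} is $O(n^{16})$.

\begin{corollary}
Partitions of $k$ restricted to a skew Young diagram in an $n\times n$ box can be
sampled to within $\eps$ of uniform in expected $O(n^6\log(\eps^{-1}))$ steps of the
Metropolis chain.
\end{corollary}

\begin{proof}
This is the case $h^+\le1$ of Section~\ref{sec:plane}. Each row has at most one
addable and one removable square, so we may take $\Delta=2n$. Each column now holds
at most one cube, so the right side of \eqref{eq:factor} is the Dirichlet form of
$\flip_\lambda$. The relaxation time of $\m_\lambda$ is thus at most
$\alpha/(1-\theta)\le4n^3$, and Theorem~\ref{thm:main} applies.
\end{proof}

For unrestricted partitions of $n$, the bound in \cite{BCFR} is $O(n^{9/4})$. It uses
a lazy reversible chain with $\tau(\eps)=O(n^{3/2}(\log(\eps^{-1})+n^{1/2}))$
\cite[Theorem 3.3]{BCFR}. It also uses a set $A$ of stationary probability at least
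$1/(160n^{1/4})$, for large $n$, together with a map that sends $\pi(\,\cdot\mid A)$ to
the uniform distribution on partitions of $n$ \cite[Lemma 3.2]{BCFR}.

\begin{corollary}
With this chain, partitions of $n$ can be sampled to within $\eps$ of uniform in
expected $O(n^2+n^{7/4}\log(\eps^{-1}))$ steps.
\end{corollary}

\begin{proof}
Letting $\eps\to0$ in the mixing bound shows that the relaxation time is
$O(n^{3/2})$. Run the chain for $\tau(\eps/3)$ steps, apply Lemma~\ref{lem:reject} to
$A$ with accuracy $\eps/3$, and then apply the map.
\end{proof}

\end{document}
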